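\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\toll}{\mathrm{toll}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\emphh}[1]{\textbf{#1}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Perturbed Drawings with Forks and Few Spurs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\varphi:G\rightarrow\mathbb{R}^2$ be a straight-line map of a graph with $n$ edges, in which vertices may coincide and edges may overlap, and let $\crn(\varphi)$ be the least number of crossings in drawings arbitrarily close to $\varphi$. Fulek and T\'oth showed that $\crn(\varphi)$ can be found in polynomial time if $G$ is a cycle and $\varphi$ has no \emphh{spurs} (vertices at which the curve turns back on itself), and that the problem is NP-hard for cycles with spurs.

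We strengthen their algorithmic result in two ways. Without spurs, we compute $\crn(\varphi)$ in $O(\min\{(n+m)\log n,\,n^{4/3}\})$ time, where $m$ is the number of vertices of the plane graph $\varphi(G)$. This improves on their $O(mn\log(mn))$ bound and is optimal for $m=O(n)$. With spurs, we give a polynomial-time algorithm for every fixed number of them. More generally, for an arbitrary graph $G$ we compute $\crn(\varphi)$ in $n^{O(s^2)}$ time if $G$ is a subdivision of a multigraph with $s$ edges and no subdivision vertex is a spur.
\keywords{map approximation \and crossing number \and recompression}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a graph with $n$ edges and no isolated vertices, and let $\varphi:G\rightarrow\mathbb{R}^2$ be a continuous map that takes each edge linearly onto a line segment of positive length. When a picture is rounded or compressed, distinct vertices and edges can end up on top of each other, and one would like to pull them apart while creating few crossings.

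In a \emphh{drawing} of $G$, the vertices are distinct points, the edges are Jordan arcs that avoid all vertices other than their ends, and two edges have finitely many common points. Each common interior point of two edges counts as a \emphh{crossing}. Following Fulek and T\'oth~\cite{FT}, we write $\crn(\varphi)$ for the least $k$ such that $\varphi$ is a uniform limit of drawings with $k$ crossings. Maps with $\crn(\varphi)=0$ are known as \emphh{weak embeddings}.

Two kinds of degeneracy make $\crn(\varphi)$ difficult to compute. A vertex of degree two is a \emphh{spur} if the images of its edges overlap. A vertex is a \emphh{fork} if its image lies in the relative interior of the image of an edge. We view $\varphi(G)$ as a plane graph, whose vertices are the images of the vertices of $G$ and the common points of nonparallel segments, and we denote their number by $m$.

For a cycle with no spurs, Fulek and T\'oth~\cite{FT} compute $\crn(\varphi)$ in $O(mn\log(mn))$ time, and in $O((m+n)\log(m+n))$ time if there are no forks either. They also prove that the problem is NP-hard for cycles with spurs. Our first result removes the extra cost of forks and is subquadratic for every $m$. Running times refer to the real RAM.

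\begin{theorem}\label{thm:cycle}
If $G$ is a disjoint union of cycles and $\varphi$ has no spurs (but may have forks), then $\crn(\varphi)$ can be computed
\begin{enumerate}
\item in $O((n+m)\log n)$ time, and
\item in $O(n^{4/3})$ time.
\end{enumerate}
Every algebraic computation tree for this problem has depth $\Omega(n\log n)$, even if $G$ is a single cycle and $m=O(n)$.
\end{theorem}

Our main result relaxes both hypotheses, on $\varphi$ and on $G$. Call a vertex \emphh{singular} if it is a spur or its degree is not two. In each component of $G$ that has no such vertex, we declare one arbitrary vertex singular.

\begin{theorem}\label{thm:spurs}
Let $G$ be an arbitrary graph, and let $s$ be the sum of the degrees of the singular vertices. Then $\crn(\varphi)$ can be computed in $n^{O(s^2)}$ time. In particular, $n^{O((k+1)^2)}$ time suffices for a cycle or a path with $k$ spurs.
\end{theorem}

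Even with one spur there are exponentially many ways to decide which edges pass to its left. With several spurs these decisions interact, because the paths that end at the spurs may run along each other, and along themselves, many times. We fix the drawing gradually, starting from the singular vertices. The effect of the fixed part on the rest can always be summarized in $O(s\log n)$ bits, which makes dynamic programming possible.

\runin{Related previous work.}
Weak embeddings of cycles can be recognized in $O(n\log n)$ time in the presence of both spurs and forks~\cite{AAET,CEX}; see~\cite{AFT} for general graphs. For closed walks without spurs, our problem is closely related to geometric intersection numbers of curves on surfaces. These were computed in quadratic time by Despr\'e and Lazarus~\cite{DL}, and in $O(n\log n)$ time on a fixed surface by Dubois~\cite{Dubois}, who uses the algorithm of~\cite{FT}. Their input is given by walks in a graph, and turning a polygon with forks into such a walk may square its length. The formula in Lemma~\ref{lem:formula} is a version of the classical count of linked pairs~\cite{BS,CL,DL}; our contribution is to evaluate it without subdividing at forks. For many paths, the problem is closely related to metro-line crossing minimization, which is NP-hard~\cite{FP}. We know of no earlier polynomial-time algorithm for cycles with a fixed positive number of spurs.

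The proof of Theorem~\ref{thm:spurs} borrows several ideas. Our local operations extend the cluster and pipe expansions of~\cite{FT}. Representing a crossing metric by a family of curves goes back at least to de Graaf and Schrijver~\cite{GS}. We use two elementary forms of this idea: the decomposition of circular metrics~\cite{CF}, and a variant of Tiskin's min-plus product of unit-Monge matrices~\cite{Tiskin} (see also~\cite{Pflueger}). The way we keep the summary short is modeled on the pair and block compression that Je\.z~\cite{Jez} used for word equations.

\runin{Organization.}
Sec.~\ref{sec:prelim} introduces a combinatorial model and operations that preserve its optimum. We prove Theorem~\ref{thm:cycle} in Sec.~\ref{sec:cycles} and Theorem~\ref{thm:spurs} in Sec.~\ref{sec:spurs}, and state what remains open in Sec.~\ref{sec:con}. Three longer proofs are given in the Appendix.

\section{Preliminaries}
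\label{sec:prelim}

Let $H$ be the plane graph $\varphi(G)$. As in~\cite{FT}, its vertices are called \emphh{clusters} and its edges \emphh{pipes}. Subdivide $G$ so that every edge is mapped onto a single pipe. The subdivided graph has $N=O(n^2)$ edges and the same singular vertices.

Suppose that the edges in each pipe are ordered from left to right. For every cluster $u$, take a disk $D_u$. On its boundary, place one \emphh{terminal} for each edge in a pipe incident to $u$, in the cyclic order given by the rotation at $u$ and the orders in the pipes. Draw the vertices of $\varphi^{-1}(u)$ inside $D_u$, and join each of them to the terminals of its edges.

\begin{lemma}[{\cite[Sec.~2]{FT}}]\label{lem:FT}
The minimum total number of crossings in the disks $D_u$, over all orders and all such drawings, is $\crn(\varphi)$.
\end{lemma}

\runin{Systems.}
A \emphh{system} consists of a number, called its \emphh{offset}, and the following data. Left and right always refer to a direction of travel, and are exchanged when that direction is reversed.
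\begin{itemize}
\item There are \emphh{gates}, each with two sides, and \emphh{links}, each with two ends. (One may picture a gate as a short transversal and a link as a band.) A link is \emphh{inner} if both ends are attached to sides of gates, and \emphh{loose} if only one is. The ends attached to a side have a fixed left-to-right order. A \emphh{loop} is a link with both ends at the same gate.
\item Gates carry \emphh{points}, which are \emphh{free} or \emphh{marked}. The marked points of a gate have a fixed left-to-right order and cut the gate into \emphh{slots}. Each slot has an integer \emphh{toll}.
\item Links carry \emphh{segments}. At each attached end of its link, a segment ends at a point of the gate. A segment with a free endpoint is a \emphh{thread}; all other segments are \emphh{fences}. Links that carry no segment are discarded.
\end{itemize}
We require the following properties.
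\begin{itemize}
\item[(S1)] Threads lie on inner links. Every free point has a thread on each side. If a thread ends at a point, no other segment ends there on the same side.
\item[(S2)] The toll of a slot has the same parity as the number of fence ends at the marked points to its left.
\end{itemize}
Threads are the parts of $G$ that have not been routed yet. Fences record the cost of crossing the other parts. A marked point at which a thread ends is a \emphh{head}. The threads form \emphh{closed curves}, all of whose points are free, and \emphh{stretches}, which lead from a head to a head through free points. The \emphh{load} of a marked point is the number of fence ends plus twice the number of thread ends at it. The load of a system is the sum over its marked points.

An \emphh{ordering} extends the order of the marked points of each gate to all its points. It produces two types of crossings:
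\begin{itemize}
\item[(C1)] two segment ends at the same side of a gate lie in different link ends, and their points are in the order opposite to that of the link ends;
\item[(C2)] two segments on the same inner link have their endpoints in opposite orders at the two ends of the link.
\end{itemize}
A crossing costs $1$ between two threads, $\frac12$ between a thread and a fence, and $0$ between two fences. Each free point pays half the toll of its slot. The \emphh{cost} of an ordering is the sum of these amounts and the offset. The \emphh{value} of the system is the minimum cost.

An ordering defines an \emphh{induced order} of the segment ends at each side of a gate: compare the link ends, and within a link end compare the endpoints at the other end of the link. By (S1), ties occur only between fences, and we break them by a fixed rule. A thread crosses another segment at this side, in the sense of (C1) or (C2), exactly when the order of their points differs from the induced order.

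If an operation leaves a thread with two marked endpoints, we replace it by two fences with the same endpoints. Its crossings with the remaining threads keep their cost. Its other crossings do not depend on the ordering, and we add their cost to the offset. This convention preserves (S1), (S2), the loads, and the value.

Two vertices of degree two in the same cluster form a \emphh{transversal pair} if their four pipes are distinct and alternate around the cluster.

\begin{lemma}\label{lem:init}
{\rm (a)} If $G$ is a disjoint union of cycles with no spurs, then $\crn(\varphi)$ is the value of a system without marked points or tolls whose gates, points, and threads are the pipes, the edges, and the vertices, respectively. Its links are the pairs of consecutively used pipes, and its offset is the number of transversal pairs.

{\rm (b)} For any $G$, one can list, in $n^{O(s^2)}$ time, systems whose least value is $\crn(\varphi)$. Each has $N$ points, at most $s$ marked points, load at most $4s$, at most $s/2$ stretches, and no closed curve.
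\end{lemma}

\runin{Local Operations.}
The first operation has several outcomes, and the least of their values is clearly the value of the given system.

\begin{quote}\textsf{Mark}$(p)$, for a free point $p$.
(1) Choose a slot of the gate of $p$, and add half its toll to the offset.
(2) Mark $p$ and insert it there, giving both new slots the old toll.
\end{quote}

\begin{quote}\textsf{Subdivide}$(e)$, for an inner link $e$.
(1) Cut $e$ into two links by a new gate with zero tolls.
(2) Put a free point on each thread of $e$ and a marked point on each fence.
(3) Order the new marked points as the endpoints of their fences at the first end of $e$, breaking ties arbitrarily.
\end{quote}

\textsf{Subdivide} preserves the value. Indeed, two segments that cross on $e$ must cross on one of its halves, and copying the order from the first end of $e$ creates no additional crossing.

Now let $g$ be a gate with no loop and no head. Fix a direction of travel through $g$, so that it has an in-side and an out-side. Number the fences on each side in the induced order; this numbering does not depend on the ordering. Let $A_i$ be the set of the first $i$ in-fences, $C_k$ the set of the first $k$ out-fences, and $B_j$ the set of fences that end at the first $j$ marked points of $g$. With the slots numbered from $0$, put
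\[
\mu(i,k)=\min_j\big(\toll(j)+|(A_i\cup C_k)\,\triangle\, B_j|\big).
\]
This is twice the least amount paid in tolls and fence crossings by a free point whose threads have $i$ and $k$ fences to their left in the induced orders. The next operation reconnects the fences so that they impose the same cost without $g$.

\begin{quote}\textsf{Eliminate}$(g)$, for a gate with no loop and no head.
(1) Join the two threads at each free point of $g$.
(2) Join in-fence $i$ to out-fence $k$ whenever $\mu(i,k)+\mu(i-1,k-1)<\mu(i-1,k)+\mu(i,k-1)$.
(3) Continue each remaining in-fence $i$ along a new loose link, placed rightmost on the out-side if $\mu(i,0)>\mu(i-1,0)$ and leftmost otherwise. Treat the remaining out-fences symmetrically.
(4) Create a link $(e,f)$ for every in-link $e$ and out-link $f$ used by a joined segment; discard it if both are loose. At the far end of $e$, replace $e$ by the links $(e,f)$, in the order of the links $f$. Do the same at the far end of each $f$.
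(5) Delete $g$ and update the offset.
\end{quote}

\begin{lemma}\label{lem:elim}
\textsf{Eliminate}$(g)$ is well defined, and one can update the offset in polynomial time so that the value is preserved. If there are no marked points or tolls, the offset increases by the number of pairs of points of $g$ whose in-links are distinct, whose out-links are distinct, and for which these two pairs of links are in opposite orders.
\end{lemma}

\begin{quote}\textsf{Clear}$(X)$, for a set $X$ of gates without heads in a system without closed curves.
While $X\neq\emptyset$, remove a gate $g$ from $X$ and do the following.
(1) If all links at $g$ are loops, delete $g$ and its links.
(2) Otherwise subdivide every loop at $g$, add the new gates to $X$, and eliminate $g$.
\end{quote}

\begin{lemma}\label{lem:clear}
\textsf{Clear}$(X)$ takes polynomial time and preserves the value. The gates outside $X$ keep their points, and these keep their loads.
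\end{lemma}
\begin{proof}
A segment on a loop at $g$ is a fence or has two free endpoints, so subdividing it creates no head. Neither does \textsf{Eliminate}. Hence the gates in $X$ never have heads. In case~(1), $g$ has no free point, as the stretch through it would end on $g$; so $g$ contributes nothing to the cost. In case~(2), the segment ends on the loops at $g$ pass to the new gates and the other ends at $g$ disappear. Thus the number of segment ends on $X$ decreases, which bounds the number of steps. The last claim holds for each step.
\hfill$\Box$\end{proof}

\section{Cycles without Spurs}
\label{sec:cycles}

In this section we prove Theorem~\ref{thm:cycle}. Consider a system without marked points or tolls. A \emphh{pair} consists of two points on the same gate. If their threads on one side use the same link end, they lead to another pair. In this way the pairs are chained into paths and cycles, and we call the paths \emphh{overlaps}. At each end of an overlap the two curves separate, one to the left of the other. The overlap is \emphh{linked} if the curve that enters from the left leaves to the right. For a closed curve $C$, let $\mult(C)$ be the largest $d$ such that $C$ traverses some closed walk $d$ times.

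\begin{lemma}\label{lem:formula}
The value of a system without marked points or tolls is the sum of its offset, the number of linked overlaps, and $\sum_C(\mult(C)-1)$.
\end{lemma}
\begin{proof}
The stated sum is invariant under \textsf{Subdivide} and \textsf{Eliminate}. Both operations recode closed walks injectively, so they preserve multiplicities. They also preserve the overlaps and whether they are linked, except that \textsf{Eliminate}$(g)$ destroys the overlaps that consist of a single pair on $g$. By Lemma~\ref{lem:elim}, the linked ones among these are added to the offset.

As long as there is a gate whose links are not just one loop, subdivide its loops and eliminate it. Either the number of points decreases, or it stays the same and the number of gates increases. Every gate carries a point, so the process ends.

Now there are no overlaps, and the threads at each gate define a permutation whose cycle lengths are the multiplicities. The cost is the number of inversions. A permutation of $\nu$ elements with $c$ cycles has at least $\nu-c$ inversions, since it is not a product of fewer transpositions. Listing the points of each curve consecutively, in their order along the curve, attains this bound.
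\hfill$\Box$\end{proof}

We evaluate this formula for the system of Lemma~\ref{lem:init}(a) without constructing it. Call a vertex a \emphh{corner} if its edges are not collinear. Since there are no spurs, the corners cut the cycles into at most $n$ straight pieces, which we call \emphh{bars}. An overlap is a maximal polygonal path of positive length shared by two passages of the cycles. It is \emphh{straight} if it lies on a line, and \emphh{bent} otherwise.

We use two standard tasks that take $O(k\log k)$ time with a balanced search tree. The first is to count the pairs of $k$ elements on which two rankings strictly disagree. The second is to sum, for $k$ weighted chords of a circle, the products of the weights over all pairs with four distinct alternating endpoints.

\begin{lemma}\label{lem:overlaps}
The number of linked overlaps and all multiplicities can be computed in $O(n\log n)$ time.
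\end{lemma}
\begin{proof}
\emph{Straight overlaps.} Group the bars by their supporting lines. Direct such a line $\ell$, and consider a thin rectangle around its bars. For each end of each bar on $\ell$, place a \emph{port} on the long side of the rectangle toward which the adjacent bar leaves. Order the ports on a long side by their position along $\ell$. At the same position, put the bars that end before those that begin. Break the remaining ties in the order in which the adjacent bars meet the long side, and identify ports that are still tied.

If two bars on $\ell$ share at most a point, their ports do not alternate. If they share a segment, it is a straight overlap exactly when the four ports are distinct, and it is linked exactly when they also alternate. So the second task counts the linked straight overlaps.

\emph{Bent overlaps.} Take each cycle in both directions. The \emph{type} of a directed corner consists of its location and its incoming and outgoing directions. Its \emph{future} is the infinite sequence of types of the subsequent corners. Sort the types by the directed line of the incoming bar. For each line, list the left turns by increasing position and then the right turns by decreasing position, and break ties by the outgoing direction from left to right.

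For two directed corners of the same type, the one with the lexicographically smaller future is on the left when the curves separate ahead. Equal futures mean that they never separate. The futures of the reversed corners give the same information behind. We rank all futures by prefix doubling~\cite{KMR}: one radix sort turns the ranks of the prefixes of length $2^i$ into those of length $2^{i+1}$. Two sequences with periods at most $n$ are equal if their first $2n$ terms are, so $O(\log n)$ rounds suffice. The ranks also give the multiplicities.

Call two directed corners of the same type \emph{discordant} if their orders ahead and behind strictly disagree. Let $I_1$ be the number of discordant pairs, and $I_2$ the number of those whose next corners also have equal types. Both are obtained from the first task, after grouping the corners by one type or by two consecutive types. Discordant pairs occur only on linked bent overlaps. If such an overlap has $j$ bends, then in each of its two directions it contributes $j$ to $I_1$ and $j-1$ to $I_2$. Hence there are $(I_1-I_2)/2$ of them.
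\hfill$\Box$\end{proof}

\begin{lemma}\label{lem:trans}
The transversal pairs can be counted in $O((n+m)\log n)$ time, and also in $O(n^{4/3})$ time.
\end{lemma}
\begin{proof}
For the first bound, merge overlapping collinear bars, and compute the arrangement by a sweep in $O((n+m)\log n)$ time~\cite[Chap.~2]{BCKO}. On a small circle around each vertex $u$ of the arrangement, draw a chord of weight $1$ for each corner at $u$. For each line with a bar through $u$, draw a diameter weighted by the number of its bars that contain $u$ in their interior; this number is found by binary search. There are $O(n+m)$ chords in total, and the second task gives the answer.

For the second bound, let $\chi(A)$ be the number of pairs of nonparallel segments in a multiset $A$ whose relative interiors meet. Chan and Zheng~\cite{CZ} count the intersections among $k$ segments in $O(k^{4/3})$ time. This yields $\chi(A)$ by symbolic perturbation: shorten every segment infinitesimally, and then translate the segments by generic, much smaller vectors.

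Let $B$ be the multiset of bars. There are $\chi(B)$ transversal pairs in which neither vertex is a corner. Pairs of two corners are counted by the second task in $O(n\log n)$ time. For the mixed pairs, let $T$ contain, for each corner $v$ with neighboring corners $u$ and $w$, the segment from $v+\eps(u-v)$ to $v+\eps(w-v)$, where $\eps$ is infinitesimal. A bar crosses this segment in exactly two cases. Either it passes through $v$ and strictly separates $u$ from $w$, which is a mixed transversal pair; or it ends at $v$ and lies strictly inside the convex angle $uvw$. The second case is counted in $O(n\log n)$ time by sorting directions around each point. We subtract this count from $\chi(B\cup T)-\chi(B)-\chi(T)$.
\hfill$\Box$\end{proof}

Lemmas~\ref{lem:init}(a), \ref{lem:formula}, \ref{lem:overlaps}, and~\ref{lem:trans} give both upper bounds of Theorem~\ref{thm:cycle}.

\runin{Lower Bound.}
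Given real numbers $x_1,\ldots,x_r>2r$, form the cyclic sequence
\[
(z_1,\ldots,z_{3r})=(1,x_1,2,\;3,x_2,4,\;\ldots,\;2r-1,x_r,2r).
\]
Let $\varphi$ traverse the boundaries of the rectangles $[0,z_t]\times[0,1]$ in turn, each counterclockwise from the origin. This cycle has $12r$ edges and no spurs, and $m\le 6r+2$. Its multiplicity is $1$. It has no transversal pair, because all clusters have degree at most three.

Every overlap contains two passages along the common left side. Label the $t$-th passage by $(z_t,z_{t+1})$. If two labels $(y,y')$ and $(z,z')$ differ in both entries, their overlap is linked exactly when $(y-z)(y'-z')<0$. This depends on $x=(x_1,\ldots,x_r)$ only for the labels $(2i-1,x_i),(2j-1,x_j)$ and for the labels $(x_i,2i),(x_j,2j)$, where $i<j$. These give two linked overlaps if $x_i>x_j$, two unlinked ones if $x_i<x_j$, and a single unlinked one if $x_i=x_j$. Consequently, $\crn(\varphi)=c_r+2|J(x)|$, where $J(x)=\{(i,j):i<j,\ x_i>x_j\}$ and $c_r$ depends only on $r$.

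A small change of $x$ can only enlarge $J(x)$, so $J$ is locally constant on $W_k=\{x:|J(x)|=k\}$. Hence some $W_k$ has at least $r!/r^2$ components. By Ben-Or's theorem~\cite{BenOr}, an algebraic computation tree that decides membership in a subset of $\mathbb{R}^r$ with $c$ components has depth $\Omega(\log c)-O(r)$. Here this is $\Omega(r\log r)$, which completes the proof of Theorem~\ref{thm:cycle}.

\section{An Algorithm in the Presence of Spurs}
\label{sec:spurs}

In this section we prove Theorem~\ref{thm:spurs}. By Lemma~\ref{lem:init}(b), all systems under consideration have no closed curves and at most $s/2$ stretches. The following operation advances the heads and replaces all gates.

\begin{quote}\textsf{Renew}$(K)$, for a set $K$ of inner links.
(1) Subdivide every inner link not in $K$. Call the resulting gates new and the others old.
(2) On each stretch, mark the first and the last point that lie on new gates, and all points before the first and after the last. If the stretch meets no new gate, mark all its points.
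(3) Apply \textsf{Clear} to the old gates.
\end{quote}

Step~(3) is allowed, because after Step~(2) all heads lie on new gates. The least value of an outcome of \textsf{Renew} is the value of the given system.

\begin{lemma}\label{lem:renew}
Suppose that $F$ fences lie on inner links outside $K$. Every outcome of \textsf{Renew}$(K)$ has zero tolls and load at most $2F+4s$, and each of its marked points has load at least $2$. The number of stretches does not increase, and the number of free points decreases unless it is zero.
\end{lemma}
\begin{proof}
The new gates receive $F$ marked points of load $2$ in Step~(1), and at most $s$ marked points of load $4$ in Step~(2). Step~(3) keeps these loads. A stretch with $k\ge1$ free points gets at most $k+1$ points on new gates. It therefore disappears or becomes one stretch with at most $k-1$ free points.
\hfill$\Box$\end{proof}

To keep the load small, $K$ should contain many fences. To keep the number of outcomes small, Step~(2) should remain simple. The next two lemmas achieve both goals.

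\begin{lemma}\label{lem:choice}
In an outcome of \textsf{Renew}$(\emptyset)$, every gate has at most one loop, and this loop joins its two sides. Moreover, there is a set $K$ of inner links that carries at least a fifth of the fences on inner links, such that
\begin{enumerate}
\item[{\rm (a)}] no two consecutive threads of a stretch lie on links of $K$, or
\item[{\rm (b)}] $K$ is the set of all loops.
\end{enumerate}
If the load is $O(s)$, then $K$ can be found in $2^{O(s)}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
After all inner links are subdivided, no link has both ends on old gates. So every inner link of the outcome consists of two distinct half-links joined at an old gate. A loop at the gate that subdivides $e$ must consist of the two halves of $e$, which proves the first claim.

If the loops carry at least a fifth of the fences on inner links, use~(b). Otherwise choose one side of every gate at random, and let $K$ consist of the links with both ends on chosen sides. Then (a) holds, as consecutive threads use opposite sides of a gate. An inner link that is not a loop belongs to $K$ with probability $\frac14$, so some choice covers a fraction of at least $\frac14\cdot\frac45$. Only the $O(s)$ gates with fences affect this fraction, and we try all choices for them.
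\hfill$\Box$\end{proof}

\runin{Spirals.}
Assume that the load is $O(s)$. For $K=\emptyset$ and in case~(a), Step~(2) marks $O(s)$ points and has $s^{O(s)}$ outcomes. In case~(b), a stretch may wind around a loop many times before it reaches a new gate, and we cannot afford all outcomes.

\begin{lemma}\label{lem:spiral}
In case~{\rm (b)} of Lemma~\ref{lem:choice}, if the load is $O(s)$, one can list in $n^{O(s^2)}$ time a set of outcomes of \textsf{Renew}$(K)$ that contains one of least value.
\end{lemma}
\begin{proof}
After Step~(1), mark the required points on new gates in all $s^{O(s)}$ ways, and consider one of the resulting systems. No link joins two different old gates. Fix a direction of travel through each old gate; its loop, if it has one, leads from the out-side to the in-side. The points that are still to be marked form at most $s$ \emphh{spirals}. A spiral is a path $p_1,\ldots,p_k$ of free points on one old gate, joined by threads of the loop, such that the predecessor of $p_1$ and the successor of $p_k$ are marked.

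\smallskip\noindent\emph{Claim 1. In an optimal ordering, a spiral passes from one side of a marked point $z$ of its gate to the other at most four times.}

Suppose that five consecutive changes of side occur on the threads $p_ip_{i+1}$ with $i=a,b,c,d,e$, in increasing order. Their directions alternate, so thread $a$ crosses thread $d$, and thread $b$ crosses thread $e$. Exchange the final endpoints within each of these two pairs. Exchanging the endpoints of two crossing threads removes their crossing, and does not increase their total number of crossings with any third segment on the loop. The new threads form the single path
\[
p_1\ldots p_a,\quad p_{d+1}\ldots p_e,\quad p_{b+1}\ldots p_d,\quad p_{a+1}\ldots p_b,\quad p_{e+1}\ldots p_k.
\]
Renaming the points along this path gives an ordering of the same system. Every position on the gate uses the same link ends as before, and $p_1$ and $p_k$ have not moved, so all other terms of the cost are unchanged. This contradicts optimality.

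\smallskip
Call two free points in the same slot of an old gate a \emph{bad pair} if their order differs from the induced order of their threads on the in-side.

\smallskip\noindent\emph{Claim 2. Some optimal ordering has no bad pair.}

For a free point $p$ on an old gate, let $h(p)$ be the number of consecutive free points on that gate that immediately precede $p$ along its stretch. Choose an optimal ordering that minimizes the sum of $2^{-h(p)-h(q)}$ over all bad pairs $\{p,q\}$. The induced order is a total order, so if there is a bad pair, there is one whose points $p,q$ are adjacent on the gate. Swap them. This removes the crossing of their in-threads and can create only a crossing of their out-threads, so the ordering remains optimal. The only pair that can become bad consists of the successors of $p$ and $q$ along the loop, and its term is four times smaller. The sum decreases, a contradiction.

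\smallskip
For each spiral and each of the $O(s)$ marked points on its gate, guess the side of $p_1$ and the at most four indices at which the side changes. There are $n^{O(s^2)}$ guesses, and each consistent guess specifies the slot of every spiral point. If there is no bad pair, two spiral points in the same slot are ordered by their incoming link ends or, if these coincide, by their predecessors. A predecessor is a marked point or an earlier spiral point. By induction, the guess thus determines the order of all marked and spiral points. By the two claims, one of these orders extends to an optimal ordering.
\hfill$\Box$\end{proof}

\runin{Main Algorithm.}
A \emphh{round} applies \textsf{Renew}$(\emptyset)$, then \textsf{Renew}$(K)$ with $K$ from Lemma~\ref{lem:choice}, and finally \textsf{Clear} to all gates without heads. In case~(b) it uses only the outcomes of Lemma~\ref{lem:spiral}.

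The number of fences on inner links is at most half the load. So if a round starts with load at most $36s$, then by Lemma~\ref{lem:renew} the load is at most $40s$ after the first \textsf{Renew}, and at most $\frac45\cdot40s+4s=36s$ after the second. Hence every round ends with load at most $36s$ and with at most $s$ gates.

Such a system may still have many links and free points. However, these are determined by little information, because each gate corresponds to the occurrences of one subwalk in the initial stretches.

\begin{lemma}\label{lem:key}
Fix a system $S_0$ from Lemma~\ref{lem:init}(b). With polynomial overhead, every system obtained from $S_0$ by one or more rounds can be given a \emphh{key} of $O(s\log n)$ bits, such that systems with equal keys are isomorphic apart from their offsets.
\end{lemma}

\begin{quote}\textbf{Algorithm~1.}
For every system $S_0$ from Lemma~\ref{lem:init}(b):
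\begin{enumerate}
\item Put $\mathcal{T}\leftarrow\{S_0\}$.
\item Repeat $N$ times: replace $\mathcal{T}$ by the outcomes of one round applied to its members, and for each key keep only one system of least offset.
\item Record the least offset in $\mathcal{T}$.
\end{enumerate}
Return the least recorded number.
\end{quote}

\begin{lemma}\label{lem:cor}
Algorithm~1 returns $\crn(\varphi)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:clear}, \ref{lem:spiral}, and~\ref{lem:key}, the least value in $\mathcal{T}$ is always the value of $S_0$. By Lemma~\ref{lem:renew}, no free point survives $N$ rounds. Then there are no heads, the last \textsf{Clear} removes all gates, and the value of each system is its offset. Now apply Lemma~\ref{lem:init}(b).
\hfill$\Box$\end{proof}

\runin{Running Time.}
There are $n^{O(s^2)}$ initial systems and $N=O(n^2)$ rounds for each. At the start of a round, $\mathcal{T}$ has $n^{O(s)}$ members, and each is processed in $n^{O(s^2)}$ time (note that $s\le 2n$). This completes the proof of Theorem~\ref{thm:spurs}.

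\section{Conclusions}
\label{sec:con}

For cycles without spurs, forks cause no loss in running time, and the complexity is $\Theta(n\log n)$ when the image has linear size (Theorem~\ref{thm:cycle}). We have no matching lower bound for $O(n^{4/3})$, although for a polygon in general position the task is exactly to count its pairs of crossing edges.

The problem remains polynomial for any fixed number of spurs, and on the subdivisions of any fixed graph (Theorem~\ref{thm:spurs}). By the hardness result of~\cite{FT}, the restriction on the spurs cannot simply be dropped unless $\mathrm{P}=\mathrm{NP}$. We do not know whether the exponent has to grow with $s$: is there an algorithm with running time $f(s)\,n^{O(1)}$? A first step would be to reduce the number of guesses in Lemma~\ref{lem:spiral}, which is the only obstacle to a bound of the form $f(s)\,n^{O(s)}$.

\appendix
\section{Omitted Proofs}

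\runin{Proof of Lemma~\ref{lem:init}.}
Take one gate per pipe, with its sides facing the two clusters, and one point per edge.

(a) For fixed orders in the pipes, it is optimal to draw each vertex with its two arcs as a chord of its disk. Two chords then cross exactly when their terminals alternate. As there are no spurs, each chord joins two different pipes. Put it on the link for this pair of pipes, and order the link ends by the rotation at the cluster. Alternating chords with two pipes in common form a crossing of type (C2). With one pipe in common they form a crossing of type (C1), and with none a transversal pair. The claim follows from Lemma~\ref{lem:FT}.

(b) Mark the at most $s$ edges incident to singular vertices. In an optimal solution of the problem in Lemma~\ref{lem:FT}, two arcs in a disk cross at most once; otherwise we could exchange their parts between two crossings and delete any loops. Guess the order of the marked points in each pipe. For each disk $D_u$, guess the combinatorial type of the drawing $\Delta_u$ of its singular vertices and their arcs. These drawings have $s$ arcs and at most $s^2$ crossings in total, so there are $s^{O(s^2)}$ guesses. Add their crossings to the offset.

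Fix a disk, and let $z_1,\ldots,z_t$ be the terminals of $\Delta_u$ in cyclic order, with indices modulo $t$. Let gap $i$ be the boundary arc between $z_i$ and $z_{i+1}$. Let $d(i,k)$ be the least number of crossings with $\Delta_u$ of a curve in general position from gap $i$ to gap $k$.

Each nonsingular vertex in the disk requires a curve between two terminals. Such a curve crosses $\Delta_u$ at least as often as $d$ prescribes, and two curves with alternating terminals cross each other. All these bounds can be attained at once. To see this, draw shortest curves with as few mutual crossings as possible. If two of them crossed twice, exchanging their parts between the crossings would keep both shortest and reduce the number of mutual crossings.

For $i\ne k$, put
\[
x_{ik}=d(i,k)+d(i-1,k-1)-d(i-1,k)-d(i,k-1).
\]
Then $x_{ik}=x_{ki}\ge0$. If the four gaps are distinct, this holds because shortest curves for the first two terms meet and can be reconnected; otherwise it is the triangle inequality. Replace $\Delta_u$ by $x_{ik}$ fences between $z_i$ and $z_k$ for each unordered pair $\{i,k\}$. For gaps $a<b$, the number of fences that separate them telescopes to
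\[
\sum_{i=a+1}^{b}\ \sum_{k=b+1}^{a+t}x_{ik}=2d(a,b).
\]
So a chord that pays $\frac12$ for each alternating fence pays exactly $d(a,b)$. In particular, $z_i$ receives $2d(i-1,i)\in\{0,2\}$ fence ends.

Treat the nonsingular vertices as threads. Put them, and the fences that join two different pipes, on links as in~(a). The cost of alternating pairs on four distinct pipes goes to the offset. A fence with both ends on the same pipe alternates with a thread exactly when the thread has an endpoint between them. Replace such a fence by a unit of toll on every slot between its ends; if the endpoint of the thread is marked, add the cost to the offset. Since every marked point had an even number of fence ends before this replacement, (S2) holds.

Finally, apply the convention on threads with two marked endpoints. A marked point has load at most $2$ on each side, and has a thread on at most one side. So the load is at most $4s$, and there are at most $s/2$ stretches. There is no closed curve, because every component of $G$ has a singular vertex.
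\hfill$\Box$

\runin{Proof of Lemma~\ref{lem:elim}.}
Put $f(i,j,k)=\toll(j)+|(A_i\cup C_k)\triangle B_j|$. Each in-fence contributes a function of the form $|[i\ge i_0]-[j\ge j_0]|$ to $f$, where brackets denote indicators. Each out-fence contributes a similar function of $k$ and $j$. Hence $f$ is submodular: $f(v\wedge v')+f(v\vee v')\le f(v)+f(v')$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum.

Apply this to $v=(i,j,k)$ and $v'=(i',j',k')$, where $j$ and $j'$ attain $\mu(i,k)$ and $\mu(i',k')$. It follows that $\mu$ is submodular. If $i\le i'$ and $k\le k'$, it also follows that $\min\{j,j'\}$ attains $\mu(i,k)$. Thus the least minimizer $j(i,k)$ is nondecreasing in both arguments.

\smallskip\noindent\emph{The new fences represent $\mu$.}
By (S2), $\mu(i,k)\equiv i+k\pmod 2$. A unit change in $i$ or $k$ changes $f$, and hence $\mu$, by at most one. So $\mu(i,k)-\mu(i-1,k)=\pm1$, and by submodularity this difference is nonincreasing in $k$. It either is constant or drops once, from $+1$ to $-1$. In the latter case, Step~(2) joins in-fence $i$ to the out-fence $k$ at which the drop occurs. The same holds with the two sides exchanged, so Step~(2) defines a matching.

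Consider a joined thread with $i$ of the old in-fences and $k$ of the old out-fences to its left. Let $\mu'(i,k)$ be the number of joined fences that lie on different sides of it before and after $g$. Increasing $i-1$ to $i$ affects only in-fence $i$. If this fence is joined to out-fence $k_0$, then $\mu'$ changes by $+1$ for $k<k_0$ and by $-1$ for $k\ge k_0$. If it leaves on the far right, the change is $+1$, and if it leaves on the far left, it is $-1$. These are the increments of $\mu$. The same is true in the second argument, so $\mu=\mu'+c$ for a constant $c$.

\smallskip\noindent\emph{Optimizing the order on $g$.}
Fix an ordering of all other gates. As $g$ has no loop, this determines the induced orders $\sigma$ and $\tau$ on its two sides. The terms of the cost that depend on the order on $g$ are the tolls of $g$ and the inversions of this order with $\sigma$ and with $\tau$. As $g$ has no head, every thread at $g$ ends there at a free point.

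Suppose that the threads of a free point $p$ are preceded by $i_p$ fences in $\sigma$ and by $k_p$ fences in $\tau$. In slot $j$, the point pays $\frac12f(i_p,j,k_p)\ge\frac12\mu(i_p,k_p)$ in tolls and fence crossings. Two free points pay at least $1$ for their mutual crossings if $\sigma$ and $\tau$ disagree on them.

Now put every $p$ in slot $j(i_p,k_p)$, and order each slot by $\sigma$. If $p$ precedes $q$ in both $\sigma$ and $\tau$, then by monotonicity it precedes $q$ on $g$, and the pair pays nothing. A pair on which $\sigma$ and $\tau$ disagree pays exactly $1$. So all lower bounds are attained. Since $\mu=\mu'+c$, the minimum is $c/2$ per free point of $g$, plus the cost of the inversions between $\sigma$ and $\tau$ among the joined segments.

\smallskip\noindent\emph{Comparison with the new system.}
An inversion between two joined segments that share both old links is a crossing of type (C2) in the new system. If they share exactly one, it is a crossing of type (C1) at the far end of that link. All other crossings of the new system are those of the old system that do not depend on the order on $g$. The inversions between segments that share neither link are independent of the ordering. We add their cost, and $c/2$ per free point of $g$, to the offset. This preserves the value. Without marked points or tolls we have $c=0$, which gives the last claim.
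\hfill$\Box$

\runin{Proof of Lemma~\ref{lem:key}.}
We carry along a cost-free copy of each stretch of $S_0$, including its two ends, and call it a \emphh{ghost}. \textsf{Subdivide} and \textsf{Eliminate} treat ghost segments like threads, and \textsf{Mark} ignores them. When the gate of an end of a ghost is removed, that end is deleted with its segment. A link is kept as long as it carries any segment, ghost or not. The preceding proofs are unaffected, provided that ghost segments are included in the count of segment ends in Lemma~\ref{lem:clear}. At all times, every stretch follows a subpath of a ghost.

Regard each ghost, in each of its two directions, as the walk in $S_0$ that it followed initially, parametrized so that its initial points are at consecutive integers. A walk records the gates and links that it passes, with their directions. We give every current ghost point $p$ a position $t(p)$ and a \emph{window} $[a(p),b(p)]$ with integer ends. Initially, $a(p)=t(p)=b(p)$. The window of a ghost segment $pq$ is $[a(p),b(q)]$. A point that subdivides $pq$ receives this window and the position $(t(p)+t(q))/2$. The \emph{word} of a point or segment is the subwalk in its window. We maintain three invariants.
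\begin{itemize}
\item[(W1)] Along a ghost, $t$ increases strictly, and $a$ and $b$ increase weakly.
\item[(W2)] For each gate with ghost points and each direction through it, there are a word $w$ and a number $\theta$ with the following property. The windows of the ghost points that pass the gate in this direction are exactly the occurrences of $w$ in the initial walks, and $t=a+\theta$ for each of these points.
\item[(W3)] Two ghost segments that leave a gate through the same side use the same link end if and only if they have the same word. Otherwise, neither word is a prefix of the other, and the link ends are ordered as the link ends of $S_0$ at which the words first differ.
\end{itemize}
They hold initially, and they survive the deletion of a gate in case~(1) of \textsf{Clear}.

\textsf{Subdivide}$(e)$ preserves (W1). It preserves (W3), because both halves of a segment have its old word. For (W2) at the new gate, direct $e$ from $g$ to $g'$. By (W3), its ghost segments have a common word $w$. By (W2), the positions of their endpoints within $w$ are the same for all of them. Conversely, an occurrence of $w$ begins with the word of $g$ and ends with the word of $g'$. So it yields a ghost point on $g$ and a later ghost point on $g'$. The word of the segment that leaves the first point is a prefix or an extension of $w$. By (W3) it equals $w$, and the segment lies on $e$.

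\textsf{Eliminate}$(g)$ only removes points, so it preserves (W1) and (W2). Consider two joined ghost segments that leave a gate through the same side. If their first parts use different link ends, (W3) is inherited, since the words are only extended. This also covers a joined segment compared with an unchanged one. Otherwise the first parts have the same word, which ends with the word of $g$. Then (W3) follows from (W3) for the second parts and from Step~(4) of \textsf{Eliminate}.

At the end of a round there are at most $s$ gates. Each has a head, and hence a ghost point. The key lists one occurrence of the word of each gate and direction, and the relative order of the numbers $\theta$. By (W2), this determines all ghost points and their windows. By (W1), it determines their order along each ghost; for equal windows we compare the numbers $\theta$. By (W3), it determines the links that carry ghost segments and the order of their ends.

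The rest of the key lists the following: the gates and ranks of the $O(s)$ marked points; the places of the ends of the $O(s)$ links that carry only fences; the links and endpoints of the $O(s)$ fences; and, for each stretch, its heads and the corresponding ghost points. All tolls are zero. Thus the key determines the system apart from its offset, and it consists of $O(s)$ integers of size $n^{O(1)}$.
\hfill$\Box$

\end{document}
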